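\documentclass[onecolumn,journal]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Div}{\operatorname{div}}
\newcommand{\LL}{\mathscr{L}}

\begin{document}

\title{Monomial Bases for Multi-point Codes\\ from Generalized Hermitian Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hu and Zhao which describes a monomial
basis of the Riemann-Roch space $\LL(rQ+sP+tV)$ on a generalized Hermitian curve
over $\mathbb{F}_{q^3}$. The original proof counts lattice points with Pick's
theorem and compares the total with the Riemann-Roch formula. Here a single trace
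computation shows that the leading term at $P$ of any function in the space can be
cancelled by one of the proposed monomials. The argument needs no genus, no
Riemann-Roch theorem and no counting, and it treats all integers $r,s,t$ at once.
As an example, we recover the basis of a known $[28,8,16]$-code over $\mathbb{F}_8$.
\end{abstract}

\section{Introduction}

\IEEEPARstart{G}{oppa's} construction attaches a linear code to a curve
$\mathcal{X}$ over a finite field, a sum $D=P_1+\ldots+P_n$ of distinct rational
places, and a divisor $G$ whose support avoids them:
\[
C(\mathcal{X},D,G):=\{(f(P_1),\ldots,f(P_n)) : f\in\LL(G)\}.
\]
Here $\LL(G)$ consists of zero and the functions $f$ with $\Div(f)\geqslant -G$;
our notation is that of \cite{Stichtenoth}. To encode with such a code, one needs
an explicit basis of $\LL(G)$.

On the Hermitian curve, monomial bases are known for one-point and two-point
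divisors \cite{Stichtenoth,Duursma}, and H.~Maharaj, G.~L.~Matthews and G.~Pirsic
found bases for divisors supported on collinear places \cite{MMP}. A.~Bassa,
P.~Beelen, A.~Garcia and H.~Stichtenoth introduced a family of curves generalizing
the Hermitian one \cite{Bassa}. C.~Hu and C.-A.~Zhao \cite{HuZhao} studied the member
\begin{equation}\label{eq:curve}
\mathcal{X}:\quad \frac{y^{q}}{x}+\frac{y^{q^2}}{x^{q}}+\frac{y}{x^{q^2}}=1
\end{equation}
over $\mathbb{F}_{q^3}$, together with three divisors:
\begin{enumerate}
\item $P$, the sum of the places at which $x=0$ and $y=0$;
\item $Q$, the sum of the places at which $x=\infty$ and $y=\infty$;
\item $V$, the sum of the places at which $x=0$ and $y=\infty$.
\end{enumerate}
Their main result \cite[Proposition 3]{HuZhao} is a basis of $\LL(rQ+sP+tV)$ made
of monomials $x^iy^j$. They count the exponents by Pick's theorem, a lemma on
parallel segments and a dissection of polygons, and then appeal to the genus
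formula and the Riemann-Roch theorem. Later basis theorems of Hu \cite{Hu}, and of
Hu and S.~Yang \cite{HuYang}, likewise compare a lattice point count with the
Riemann-Roch formula.

A different tool is due to Maharaj \cite[Theorem 2.2]{Maharaj}. It splits the
Riemann-Roch space of an invariant divisor on a Kummer cover into Riemann-Roch
spaces of the projective line; see \cite{ZhangZhao} for recent applications. To
reach the Hu-Zhao basis that way, one would still have to compute the $q^3-1$
summands, sort the monomials among them, and change basis within the summands.

In this paper we prove directly that the monomials span, with neither a count nor
a decomposition. The key point is that a function which vanishes on $Q$, and has
poles only on $V$ and of order less than $q^3+q^2+q$, must also vanish at $P$.
Indeed, its trace to a rational subfield is a polynomial with more roots than its
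degree allows.

Several ingredients have earlier sources. The description of $\mathcal{X}$ as a
cyclic cover of the line and the divisors of $x$ and $y$ go back to \cite{Bassa};
we derive them again for completeness. Linear independence is obtained from the
valuations at $P$, as in \cite{HuZhao}, and the monomials are indexed by these
valuations, as in \cite{Hu,HuYang}. The trace is, up to sign, the projection onto
the invariant summand of Maharaj's decomposition. Our contribution is the spanning
argument.

Section II contains the whole proof. Section III turns the basis into a generator
matrix and gives an example.

\section{the curve and its Riemann-Roch spaces}

Let $q$ be any prime power, and put
\[
K:=\mathbb{F}_{q^3},\qquad m:=q^2+q+1,\qquad N:=q^3-1=(q-1)m .
\]
We quote the textbook description of Kummer extensions
\cite[Proposition 3.7.3 and Corollary 3.7.4]{Stichtenoth}. Since $K$ contains a
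primitive $N$-th root of unity, it reads as follows. \emph{If $\varphi\in K(u)$ has
a simple pole and $y^N=\varphi$, then $K(u,y)/K(u)$ is Galois of degree $N$, with
full constant field $K$, and the ramification index over a place $\mathfrak{p}$ of
$K(u)$ is $N/\gcd(N,v_{\mathfrak{p}}(\varphi))$.}

Set $u:=y^q/x$ and $w:=y/x^{q^2}$. As $x=y^q/u$, we have $w=u^{q^2}/y^N$, and the
invertible change of variables $(x,y)\mapsto(u,y)$ turns Equation
\eqref{eq:curve} into
\begin{equation}\label{eq:kummer}
y^{N}=\frac{u^{q^2}}{w},\qquad w=1-u-u^q .
\end{equation}
The polynomial $w\in K[u]$ is squarefree, because its derivative is $-1$, and it
is prime to $u$. Hence the function field $F=K(x,y)=K(u,y)$ of $\mathcal{X}$ is a
Galois extension of $K(u)$ of degree $N$.

\begin{prop}\label{prop:div}
The divisors $P$, $Q$ and $V$ are the sums of the places of $F$ lying over $u=0$,
over the zeros of $w$, and over $u=\infty$, respectively. Moreover, $P$ is a
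rational place, and
\begin{align}
\Div(u)&=NP-mV, & \Div(w)&=NQ-qmV, \label{eq:uw}\\
\Div(x)&=P-qQ+(q+1)V, & \Div(y)&=q^2P-Q-qV. \label{eq:xy}
\end{align}
\end{prop}

\begin{proof}
For the moment let $P,Q,V$ denote the three sums just described. In $K(u)$, the
function $u^{q^2}/w$ has valuation $q^2$ at $u=0$, valuation $-1$ at each zero of
$w$, and valuation $-q(q-1)$ at $u=\infty$. The ramification indices are therefore
$N$, $N$ and $m$. So $P$ is a single rational place and \eqref{eq:uw} holds. The
relations $N\Div(y)=q^2\Div(u)-\Div(w)$ and $\Div(x)=q\Div(y)-\Div(u)$ give
\eqref{eq:xy}, which in turn shows that $P,Q,V$ are the divisors of Section I.
\end{proof}

We can now state the theorem of Hu and Zhao.

\begin{prop}\label{prop:basis}
For $r,s,t\in\mathbb{Z}$, let $\Omega_{r,s,t}$ be the set of
$(i,j)\in\mathbb{Z}^2$ such that
\[
-t\leqslant (q+1)i-qj<q^3+q^2+q-t,\qquad -i-q^2j\leqslant s,\qquad qi+j\leqslant r .
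\]
Then $\{x^iy^j : (i,j)\in\Omega_{r,s,t}\}$ is a basis of $\LL(rQ+sP+tV)$ over $K$.
\end{prop}

The proof rests on one lemma.

\begin{lem}\label{lem:trace}
Every $h\in\LL\bigl((qm-1)V-Q\bigr)$ vanishes at $P$.
\end{lem}

\begin{proof}
Let $T:=\sum_\sigma\sigma(h)\in K(u)$, where $\sigma$ runs over the Galois group
of $F/K(u)$. By Proposition \ref{prop:div}, each $\sigma$ fixes the divisors $P$,
$Q$ and $V$. Thus $T$ also lies in $\LL((qm-1)V-Q)$. Having no pole outside $V$, it
is a polynomial in $u$, and its degree is less than $q$ because $u$ has poles of
order $m$ on $V$. Since $T$ vanishes on $Q$, it is divisible by the squarefree
polynomial $w$ of degree $q$. Hence $T=0$.

On the other hand, $h(P)\in K$ and $h-h(P)$ vanishes at $P$, so each conjugate
$\sigma(h)-h(P)$ vanishes at $P$ as well. Therefore $0=T(P)=Nh(P)=-h(P)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:basis}]
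Write $G:=rQ+sP+tV$. By \eqref{eq:xy},
\[
\Div(x^iy^j)=(i+q^2j)P-(qi+j)Q+\bigl((q+1)i-qj\bigr)V .
\]
Fix $k\in\mathbb{Z}$. When $i=k-q^2j$, the coefficient of $V$ equals $(q+1)k-qmj$,
and exactly one integer $j$ puts this number in the interval $[-t,qm-t)$. Call the
resulting monomial $E_k$, so that
\[
\Div(E_k)=kP+a_kQ+b_kV,\qquad -t\leqslant b_k<qm-t .
\]
As $qm=q^3+q^2+q$, the $E_k$ are the monomials satisfying the first condition in
$\Omega_{r,s,t}$. The other two conditions say that $k\geqslant -s$ and
$a_k\geqslant -r$. So the proposed basis consists of exactly those $E_k$ that
belong to $\LL(G)$. They are linearly independent, since their valuations at $P$
are distinct.

To see that they span, take a nonzero $f\in\LL(G)$ and let
$k:=v_P(f)\geqslant -s$. The quotient $h:=f/E_k$ satisfies $h(P)\neq0$ and
\[
\Div(h)\geqslant(-r-a_k)Q-(t+b_k)V\geqslant(-r-a_k)Q-(qm-1)V .
\]
If $a_k<-r$, then $h\in\LL((qm-1)V-Q)$, contrary to Lemma \ref{lem:trace}. Hence
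$a_k\geqslant -r$, and $E_k\in\LL(G)$. Now $f-h(P)E_k$ lies in $\LL(G)$ and has
larger valuation at $P$ than $f$. Repeat this step. Since principal divisors have
degree zero, a nonzero element of $\LL(G)$ has valuation at most $\deg(rQ+tV)$ at
$P$. So we reach zero after finitely many steps, and $f$ is a linear combination
of the $E_k$ in $\LL(G)$.
\end{proof}

\begin{rem}
Hu and Zhao note that their method extends to the curves
\[
\frac{y^q}{x}+\frac{y^{q^2}}{x^q}+\ldots+\frac{y^{q^{c-1}}}{x^{q^{c-2}}}
+\frac{y}{x^{q^{c-1}}}=1
\]
over $\mathbb{F}_{q^c}$, $c\geqslant2$. The proof above does too. Put $N=q^c-1$,
$m=N/(q-1)$, $d=q^{c-2}$, $u=y^q/x$ and $w=y/x^{qd}$. Then $y^N=u^{qd}/w$, where
$w=1-u-u^q-\ldots-u^{d}$ is squarefree of degree $d$. The ramification indices are
again $N$, $N$ and $m$, so
\[
\Div(x)=P-qQ+(m-qd)V,\qquad \Div(y)=qdP-Q-dV .
\]
Lemma \ref{lem:trace} holds with $dm$ in place of $qm$, by the same proof. For
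$i=k-qdj$, the coefficient of $V$ in $\Div(x^iy^j)$ is $(m-qd)k-dmj$. The rest is
unchanged, and a basis of $\LL(rQ+sP+tV)$ is given by the $x^iy^j$ with
\[
-t\leqslant(m-qd)i-dj<dm-t,\qquad -i-qdj\leqslant s,\qquad qi+j\leqslant r .
\]
\end{rem}

\section{the code $C(\mathcal{X},D,rQ+sP+tV)$}

We return to the curve \eqref{eq:curve}. Let $D=P_1+\ldots+P_n$ be the sum of the
rational places outside the support of $P+Q+V$, and let $G=rQ+sP+tV$.

\begin{cor}\label{cor:matrix}
For $k\in\mathbb{Z}$ put $j_k:=\lfloor((q+1)k+t)/(qm)\rfloor$. If $\deg G<n$, then
a generator matrix of $C(\mathcal{X},D,G)$ is obtained by evaluating at
$P_1,\ldots,P_n$ the monomials
\[
x^{k-q^2j_k}\,y^{j_k}\qquad\text{with}\quad k\geqslant -s
\quad\text{and}\quad qk-Nj_k\leqslant r .
\]
\end{cor}

\begin{proof}
The displayed monomial is $E_k$, and $a_k=Nj_k-qk$. By Proposition
\ref{prop:basis}, the listed monomials form a basis of $\LL(G)$. Evaluation is
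injective, because its kernel $\LL(G-D)$ is zero when $\deg G<n$.
\end{proof}

\begin{example}
Take $q=2$ and $G=5Q+3P$, so that $N=m=7$ and $j_k=\lfloor 3k/14\rfloor$. We need
$k\geqslant-3$ and $2k-7j_k\leqslant5$. Since $2k-7j_k\geqslant k/2$, only
$k\leqslant10$ can occur, and we obtain the following table.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|c|c|c|c|c|c|c|c|c|c|c|c|}
\hline
$k$ & $-3$ & $-2$ & $-1$ & 0 & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10\\
\hline
$2k-7j_k$ & 1 & 3 & 5 & 0 & 2 & 4 & 6 & 8 & 3 & 5 & 7 & 9 & 11 & 6\\
\hline
basis & $xy^{-1}$ & $x^2y^{-1}$ & $x^3y^{-1}$ & $1$ & $x$ & $x^2$ & & &
$xy$ & $x^2y$ & & & & \\
\hline
\end{tabular}
\end{center}
These eight monomials are the ones that define the $[28,8,16]$-code over
$\mathbb{F}_8$ found in \cite{HuZhao}.
\end{example}

\begin{thebibliography}{10}

\bibitem{Stichtenoth}
H.~Stichtenoth, \emph{Algebraic Function Fields and Codes}, 2nd ed., Graduate
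Texts in Mathematics, vol.~254. Springer, 2009.

\bibitem{Duursma}
I.~Duursma and R.~Kirov, ``Improved two-point codes on Hermitian curves,''
arXiv:1004.1752, 2010.

\bibitem{MMP}
H.~Maharaj, G.~L. Matthews, and G.~Pirsic, ``Riemann-Roch spaces of the Hermitian
function field with applications to algebraic geometry codes and low-discrepancy
sequences,'' \emph{Journal of Pure and Applied Algebra}, vol.~195, pp.~261--280,
2005.

\bibitem{Bassa}
A.~Bassa, P.~Beelen, A.~Garcia, and H.~Stichtenoth, ``Towers of function fields
over non-prime finite fields,'' arXiv:1202.5922, 2012.

\bibitem{HuZhao}
C.~Hu and C.-A. Zhao, ``Multi-point codes from generalized Hermitian curves,''
arXiv:1504.04171, 2015.

\bibitem{Hu}
C.~Hu, ``Explicit construction of AG codes from generalized Hermitian curves,''
arXiv:1507.03418, 2015.

\bibitem{HuYang}
C.~Hu and S.~Yang, ``Multi-point codes over Kummer extensions,''
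arXiv:1607.05462, 2016.

\bibitem{Maharaj}
H.~Maharaj, ``Code construction on fiber products of Kummer covers,'' \emph{IEEE
Transactions on Information Theory}, vol.~50, no.~9, pp.~2169--2173, 2004.

\bibitem{ZhangZhao}
H.~Zhang and C.-A. Zhao, ``Weierstrass semigroups at totally ramified places of
degree one on generalized Kummer extensions,'' arXiv:2605.14583, 2026.

\end{thebibliography}

\end{document}
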